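\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}

\title{A unitary $SU(2/1)$ model with 2 Higgs doublets\\ which is stable to all orders of perturbation theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the unitary $SU(2/1)$ model, 2 Higgs doublets couple to the leptons and quarks through the odd matrices of the superalgebra. These couplings were known to survive the fermion loops, and it was left open whether they can survive the gluon and other boson loops. We settle this question. The complete 1-loop counterterm respects the superalgebra if and only if 2 relations hold, one of which states that the color Casimir cancels the $SU(2/1)$ super-Casimir. The gluons are therefore necessary. With the standard gauge group and 2 doublets, no addition of spectator fermions can maintain these relations over a range of energies. If $B-L$ is also gauged, suitable Dirac spectators maintain them for any number $N\ge3$ of families. The superalgebra is then an infrared attractor, the scalar potential is stable, and the photon is massless. We give an explicit model, with 3 chiral and 3 vector-like families, which is renormalizable to all orders with a single dimensionless coupling. At leading order its running masses satisfy $M^2_{H^0_1}+M^2_{H^0_2}-M_A^2\simeq12.19\,M_W^2$, and soft terms allow non degenerate families with arbitrary quark mixing. We do not fit the model to experiment.
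\end{abstract}

\section{Background}

Ne'eman \cite{N79} and Fairlie \cite{F79} noticed that the leptons, graded by chirality, form a representation of the superalgebra $SU(2/1)$, whose even part is the electro-weak Lie algebra. The quarks form another \cite{DJ79,NT80}. It is then natural to couple the Higgs fields through the odd matrices, but on the quarks these matrices are not Hermitian.

Thierry-Mieg \cite{TM08} removed this difficulty by introducing 2 doublets $H$ and $K$, coupled to the Hermitian and anti-Hermitian parts of the odd matrices. Summed over a family, the fermion loops induce a canonical propagator and a potential which leaves the photon massless. Asking that these loops preserve the ratios of the couplings, he obtained
\begin{equation}\label{old}
M^2_{H^0_1}+M^2_{H^0_2}=\tfrac{32}{9}M_W^2,\qquad M^2_{H^\pm}=\tfrac89M_W^2 .
\end{equation}
He also pointed out 2 defects. The boson loops change the scalar couplings, in particular because the gluons act on the quarks and not on the leptons. In addition, all families have the same masses.

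The fermion loops have since been analyzed in depth \cite{TM20,TMJ21}, and the balance between leptons and quarks has been related to the determinant of the supergroup \cite{TM24,TM26}. These papers do not treat the boson loops. Section 5 of \cite{TM20} asks, as an open problem, whether the gluons are a true obstruction and, if they are, whether the structure can be restored. Other authors impose $SU(2/1)$ relations at one energy and let the running destroy them \cite{HLN96,AMT13}.

We use 2 classical tools. The first is the study of fixed ratios of couplings \cite{PR81}, which can produce symmetries in the infrared \cite{INT80} and is especially effective with additional vector-like matter \cite{LR95,BSY97,DM19}. The second is Zimmermann's reduction of couplings \cite{Z85,OSZ85,O99}. It has been applied to 2 doublet models in \cite{D90,MP23}, without reference to a superalgebra.

\section{Results}

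We call the Yukawa couplings \emph{minimal} when they are given by the odd matrices of $SU(2/1)$ times a common constant $y\neq0$. As recalled in section 3, this means $y_u^2:y_d^2:y_e^2=2:1:3$ in every family, with $y_e=y$. We call \emph{spectator} a fermion which has no Yukawa coupling.

In section 4, we show that the full 1-loop flow is tangent to the minimal couplings if and only if the 2 conditions (\ref{crit}) hold. With the standard gauge group they read $y^2=3g'^2=18g_3^2$.

In section 5, we prove that the obstruction is real. If the gauge group is $SU(3)SU(2)U(1)$ and the scalars are $H$ and $K$, no 1-loop trajectory with non zero gauge couplings is minimal on an interval of energies. This holds for any number of families and any anomaly free set of spectators.

In sections 6 and 7, we show that one more abelian vector, coupled to $X=(B-L)/2$, lifts the obstruction. For every $N\ge3$ we give Dirac spectators and constants $\rho,\rho_3,\rho_4$ such that the ray
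\begin{equation}\label{ray}
g'^2=g_X^2=3g_3^2=g^2,\qquad y^2=3g^2,\qquad
(\lambda_1,\lambda_2,\lambda_3,\lambda_4)=(\rho,\rho,\rho_3,\rho_4)\,g^2,
\end{equation}
with minimal couplings and no kinetic mixing, is invariant under all 1-loop corrections. The $\lambda_i$ are the quartic couplings. The potential is bounded below and all its minima preserve the photon.

In section 8, we prove that the superalgebra need not be imposed. At 1 loop, arbitrary gauge couplings and arbitrary invertible Yukawa matrices converge in the infrared to the minimal ratios (\ref{ray}). At any loop order, the complete ray attracts an open set of weakly coupled theories.

In section 9, we obtain our main result. For $N=9$ and the spectators of table 1, the ray extends to a formal power series solution of the renormalization group equations. There is then a renormalization scheme in which \emph{the couplings are minimal and (\ref{ray}) holds to all orders}.

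In section 10, we derive the mass relations which replace (\ref{old}), and show that soft masses remove the degeneracy of the families without changing the flow of the dimensionless couplings.

\section{The $SU(2/1)$ couplings}

We write the electric charge as $Q=I_3+Y$ and the hypercharge as $Y=R+X$. An $SU(2/1)$ quartet \cite{SNR77} consists of a left doublet $\psi_L$ with $R=0$ and 2 right singlets $\psi_\pm$ with $R=\pm\frac12$. On the whole quartet, $X$ takes a single value $x$.

A family contains a quark quartet, with $x=\frac16$ and $d=3$ colors, and a lepton quartet, with $x=-\frac12$ and $d=1$. We also allow conjugate families, which have opposite $x$ and conjugate color, the doublets still being left-handed. A family and a conjugate family together form a vector-like family. We let $N$ be the total number of families and conjugate families. Each of them is free of gauge anomalies, including those of $X$, and satisfies
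\begin{equation}\label{sums}
\sum d=4,\qquad\sum d\,x=0,\qquad\sum d\,x^2=\tfrac13 .
\end{equation}

The doublets $H$ and $K$ have $R=\frac12$ and $X=0$. With $\widetilde K=i\sigma_2K^*$, the interactions are
\begin{gather}
-\mathcal L=\sum\overline\psi_L\,(\widetilde K\,\Gamma_+\psi_++H\,\Gamma_-\psi_-)+\text{h.c.}+V,\label{yuk}\\
V=\tfrac12\lambda_1(H^\dagger H)^2+\tfrac12\lambda_2(K^\dagger K)^2+\lambda_3(H^\dagger H)(K^\dagger K)+\lambda_4|H^\dagger K|^2 .\label{pot}
\end{gather}
The sum runs over the species, namely quarks, leptons and their conjugates. The $\Gamma_\pm$ are square matrices in family space. The right neutrinos and their conjugates have no Yukawa coupling. This form is preserved in perturbation theory by global phase symmetries: the number of each species, of each Dirac spectator and of each right neutrino, and the Peccei-Quinn phase which distinguishes $H$ from $K$.

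The odd matrices of \cite{TM08}, whose parameter is $n=1/(2x)$, have entries of modulus $\sqrt{\frac12\pm x}$. The couplings are therefore minimal when
\begin{equation}\label{min}
\Gamma_\pm\Gamma_\pm^\dagger=(\tfrac12\pm x)\,y^2\,\mathbf 1
\end{equation}
in every species. This is exactly the closure condition of the superalgebra. Indeed, in the basis $(u_R,u_L,d_L,d_R)$ the odd matrix along the vacuum is
\begin{equation}
\Lambda_6=\frac1y\begin{pmatrix}0&\Gamma_+^\dagger&0&0\\-\Gamma_+&0&0&0\\0&0&0&\Gamma_-\\0&0&\Gamma_-^\dagger&0\end{pmatrix},
\end{equation}
and the $SU(2/1)$ relation $\Lambda_6^2=-Q$ gives (\ref{min}). Conversely, if (\ref{min}) holds, a unitary rotation of the singlets makes each $\Gamma_\pm$ a non negative multiple of the identity, and we recover all the matrices of \cite{TM08}.

\section{The gluon loop and the super-Casimir}

We allow abelian vectors coupled to $R$ and $X$, with any kinetic mixing. If $G$ is the inverse of their kinetic matrix, the total gauge Casimir of a field of abelian charges $q$ is
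\begin{equation}\label{cas}
c=g_3^2C_3+g^2C_2+G(q,q),\qquad G(q,q)=rR^2+2pRX+sX^2 .
\end{equation}
Here $C_3=\frac43$ on a color triplet and $C_2=\frac34$ on a doublet. If only $Y$ is gauged, $r=p=s=g'^2$. If $X$ is also gauged, without mixing, $r=p=g'^2$ and $s=g'^2+g_X^2$.

Let a dot denote the derivative with respect to $t=\ln\mu/16\pi^2$. The standard 1-loop equations \cite{MV83,LWX03,B12}, with kinetic mixing \cite{LX03,FMS13}, are
\begin{gather}
\dot\Gamma_\pm=B_\pm\Gamma_\pm,\qquad
B_\pm=\tfrac32\Gamma_\pm\Gamma_\pm^\dagger+\tfrac12\Gamma_\mp\Gamma_\mp^\dagger+T_\pm-3(c_L+c_\pm),\label{rgy}\\
T_\pm=\sum d\;\Tr\Gamma_\pm\Gamma_\pm^\dagger .\nonumber
\end{gather}
The closed fermion loop is $T_\pm$. The other terms involve a virtual scalar or vector. From (\ref{cas}),
\begin{equation}
3(c_L+c_\pm)=6(g_3^2C_3+sx^2)+\tfrac94g^2+\tfrac34r\pm3px .
\end{equation}
For minimal couplings, the first 2 terms of $B_\pm$ add up to $(1\pm x)y^2$, and (\ref{sums}) gives $T_+=T_-=2Ny^2$. Collecting the terms, we find
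\begin{gather}
B_\pm=\kappa\pm x\,(y^2-3p)-6\left[g_3^2C_3-s\,(\tfrac14-x^2)\right],\label{key}\\
\kappa=(2N+1)y^2-\tfrac94g^2-\tfrac34r-\tfrac32s .\label{kappa}
\end{gather}

The flow is tangent to (\ref{min}) if and only if $B_\pm$ takes the same value on all the non zero couplings. Comparing the up and down quarks gives $y^2=3p$. The square bracket vanishes on the leptons, where $C_3=0$ and $x^2=\frac14$. It must therefore vanish on the quarks, which gives $\frac43g_3^2=\frac29s$. The necessary and sufficient conditions are thus
\begin{equation}\label{crit}
y^2=3p,\qquad s=6g_3^2,
\end{equation}
and they imply $\dot y=\kappa y$.

The first condition balances the hypercharge loop against the difference of the up and down couplings. A similar balance occurs in the fixed point of Eichhorn and Held \cite{EH18}. The second condition has an algebraic meaning. Up to normalization, $\frac14-x^2$ is the quadratic super-Casimir of the quartet \cite{SNR77}. It vanishes on the leptons, which are atypical, but not on the quarks. The abelian loops alone therefore separate the quarks from the leptons, and the gluons act with the opposite sign. If $g_3=0$, then (\ref{crit}) and $p^2\le rs$ force $y=0$.

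\section{The obstruction in $SU(3)SU(2)U(1)$}

The values selected in \cite{TM08} correspond to $y^2=\frac23g^2=\frac{10}9g'^2$ and violate (\ref{crit}). We now show that no other choice can work with the same bosons.

Add any anomaly free set of Weyl spectators, and suppose that the couplings are minimal on an interval of $t$, with $g,g',g_3\neq0$. The gauge couplings obey $\dot g_i=b_ig_i^3$. By (\ref{crit}), $y^2=3g'^2=18g_3^2$ on the interval. These 3 couplings must run at the same rate, so
\begin{equation}
b_Yg'^2=b_3g_3^2=\kappa=(6N+\tfrac34)g'^2-\tfrac94g^2 .
\end{equation}
Hence $b_Y=b_3/6$ and $27g^2=(72N+9-2b_3)g'^2$. The ratio $g/g'$ is then constant, so $b_2g^2=b_Yg'^2$ as well. In terms of $n_i=3b_i$, this last equation becomes
\begin{equation}\label{dio}
2\,n_2\,(216N+27-2n_3)=27\,n_3 .
\end{equation}
Let $T_2$ and $T_3$ be the Dynkin indices, equal to $\frac12$ on a fundamental representation. Summing over all Weyl fermions and including the 2 scalar doublets, we have
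\begin{equation}
n_2=-21+\sum2T_2,\qquad n_3=-33+\sum2T_3 .
\end{equation}
These are integers, so (\ref{dio}) requires $n_3$ to be even.

However, $\sum2T_3$ is even when the color anomaly vanishes. This fact is familiar from the study of the $SU(2)$ anomaly \cite{W82}, and it has a short proof. Write all fermions as left-handed and consider the color generator $h=\mathrm{diag}(1,1,-2)$. Its eigenvalues are integers. We have $\Tr h^2=6\sum2T_3$, and $\Tr h^3=0$ by anomaly cancellation. The element $e^{i\pi h}$ is the non trivial central element of the $SU(2)$ subgroup commuting with $h$. Each odd eigenvalue of $h$ is therefore carried by half-integer spins and has even multiplicity. Now $j^2(j+1)$ is always even, and it is divisible by 4 when $j$ is even. It follows that 4 divides $\Tr(h^3+h^2)=6\sum2T_3$.

Thus $n_3$ is odd, which contradicts (\ref{dio}).

\section{The gauging of $B-L$}

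The operator $X$ commutes with the superalgebra and extends $SU(2/1)$ to $U(2/1)$. From now on we gauge it. In the basis $(Y,X)$, the 1-loop equations are
\begin{equation}\label{rgg}
\frac{d}{dt}\,g_i^{-2}=-2b_i,\qquad\frac d{dt}\,(G^{-1})_{AB}=-2b_{AB}.
\end{equation}
With sums running over Dirac spectators, all multiplicities included,
\begin{equation}\label{b1}
\begin{gathered}
b_{YY}=\tfrac13+\tfrac{20}9N+\tfrac43\sum Y^2,\qquad
b_{YX}=\tfrac89N+\tfrac43\sum YX,\qquad
b_{XX}=\tfrac89N+\tfrac43\sum X^2,\\
b_2=-7+\tfrac43N+\tfrac43\sum T_2,\qquad b_3=-11+\tfrac43N+\tfrac43\sum T_3 .
\end{gathered}
\end{equation}
We take $N\ge3$ and require
\begin{equation}\label{bk}
b_{YY}=b_{XX}=b_2=\tfrac13b_3=k,\qquad b_{YX}=0,\qquad k=6N-3 .
\end{equation}
This can always be arranged. One solution consists of $25N+3$ color triplets and $7N+6$ weak doublets, all with $Y=X=0$, together with $24N$, $78N-90$ and $114N-81$ singlets of respective charges $(Y,X)=(\frac16,-\frac16)$, $(\frac16,0)$ and $(0,\frac16)$.

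By (\ref{rgg}), the gauge relations in (\ref{ray}) are now preserved, no mixing is generated, and $\dot g=kg^3$. On the ray we have $r=p=g^2$ and $s=2g^2=6g_3^2$, so (\ref{crit}) holds. Finally, (\ref{kappa}) gives
\begin{equation}
\kappa=\left(6N+3-\tfrac94-\tfrac34-3\right)g^2=kg^2 .
\end{equation}
Thus $y$ runs at the same rate as $g$, and the couplings remain minimal along the whole 1-loop trajectory.

\section{The scalar potential}

Let $U_{\pm\pm}=\sum d\,\Tr(\Gamma_\pm\Gamma_\pm^\dagger)^2$, $U_{+-}=\sum d\,\Tr\Gamma_+\Gamma_+^\dagger\Gamma_-\Gamma_-^\dagger$ and $\gamma_\pm=T_\pm-\frac94g^2-\frac34r$. Since $H$ and $K$ have the same charges, the abelian vectors enter only through $r$. The 1-loop equations \cite{B12} are
\begin{equation}\label{rgl}
\begin{aligned}
\dot\lambda_1&=12\lambda_1^2+4\lambda_3^2+4\lambda_3\lambda_4+2\lambda_4^2+\tfrac34(3g^4+2g^2r+r^2)+4\gamma_-\lambda_1-4U_{--},\\
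\dot\lambda_3&=(\lambda_1+\lambda_2)(6\lambda_3+2\lambda_4)+4\lambda_3^2+2\lambda_4^2+\tfrac34(3g^4-2g^2r+r^2)\\
&\qquad+2(\gamma_++\gamma_-)\lambda_3-4U_{+-},\\
\dot\lambda_4&=2(\lambda_1+\lambda_2)\lambda_4+8\lambda_3\lambda_4+4\lambda_4^2+3g^2r+2(\gamma_++\gamma_-)\lambda_4+4U_{+-}.
\end{aligned}
\end{equation}
The equation for $\lambda_2$ is that for $\lambda_1$, with $\gamma_+$ and $U_{++}$.

On the ray, (\ref{sums}) gives $\gamma_\pm=kg^2$, $U_{++}=U_{--}=12Ng^4$ and $U_{+-}=6Ng^4$. The relation $\lambda_1=\lambda_2$ is therefore preserved. The ratios $\lambda_i/g^2$ are constant when $\dot\lambda_i=2kg^2\lambda_i$, that is when $F=(F_1,F_3,F_4)$ vanishes, where
\begin{equation}\label{F}
\begin{aligned}
F_1&=12\rho^2+(2\rho_3+\rho_4)^2+\rho_4^2+2k(\rho-4)-\tfrac{39}2,\\
F_3&=4\rho(3\rho_3+\rho_4)+4\rho_3^2+2\rho_4^2+2k(\rho_3-2)-\tfrac{21}2,\\
F_4&=4\rho_4(\rho+2\rho_3+\rho_4)+2k(\rho_4+2)+15 .
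\end{aligned}
\end{equation}

We claim that $F$ has exactly one zero in the box
\begin{equation}\label{box}
2\le\rho\le4,\qquad1\le\rho_3\le2,\qquad-2\le\rho_4\le-1 .
\end{equation}
Since $k\ge15$, the signs on opposite faces are
\begin{equation}
\begin{array}{llll}
\rho=2:&F_1\le48+9+4-60-\frac{39}2<0,\quad&\rho=4:&F_1\ge192-\frac{39}2>0,\\[3pt]
\rho_3=1:&F_3\le34+4-30-\frac{21}2<0,&\rho_3=2:&F_3\ge48-\frac{21}2>0,\\[3pt]
\rho_4=-2:&F_4\le-16+15<0,&\rho_4=-1:&F_4\ge-28+45>0 .
\end{array}
\end{equation}
In the second line we used $16(3+\rho_4)+2\rho_4^2\le34$. By the Poincar\'e-Miranda theorem, these signs imply that a zero exists.

The Jacobian of $F$ is $M+2k\mathbf 1$, with
\begin{equation}\label{M}
M=\begin{pmatrix}24\rho&8\rho_3+4\rho_4&4\rho_3+4\rho_4\\12\rho_3+4\rho_4&12\rho+8\rho_3&4\rho+4\rho_4\\4\rho_4&8\rho_4&4\rho+8\rho_3+8\rho_4\end{pmatrix}.
\end{equation}
In each column of $M$, subtract from the diagonal entry the moduli of the 2 others. On the box this gives
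\[
24\rho-12\rho_3,\qquad12\rho+4\rho_4,\qquad8\rho_3+4\rho_4-4|\rho_3+\rho_4|,
\]
and each of these is at least $-4$. By Gershgorin's theorem, the eigenvalues of $M+2k\mathbf 1$ have positive real parts. Moreover $F$ is quadratic, so $F(a)-F(a')$ equals the Jacobian at the midpoint applied to $a-a'$. For any 2 points of the box, we obtain
\begin{equation}\label{err}
\|F(a)-F(a')\|_1\ge(2k-4)\,\|a-a'\|_1 .
\end{equation}
This proves uniqueness, and it bounds the error of an approximate solution. Substitution in (\ref{F}) gives
\begin{equation}\label{num}
\begin{array}{c|c|c|c}
N&(\rho,\rho_3,\rho_4)&\|F\|_1&\text{error}\\\hline
3&(2.338,\ 1.279,\ -1.763)&<0.07&<0.003\\
9&(3.048,\ 1.588,\ -1.832)&<0.12&<0.002
\end{array}
\end{equation}

On the box, $\rho_4<0$ and $\rho_3+\rho_4\ge-1$. By the Cauchy-Schwarz inequality,
\begin{equation}
V\ge g^2\left(|H|^4+|K|^4-|H|^2|K|^2\right),
\end{equation}
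so the potential remains bounded below when arbitrary gauge invariant mass terms are added. At fixed $|H|$ and $|K|$, it depends only on $\zeta=H^\dagger K$, through $\lambda_4|\zeta|^2-2\,\mathrm{Re}(m_{12}^2\zeta)$. This function is strictly concave, so every minimum lies on the boundary $|\zeta|=|H||K|$. The 2 doublets are parallel and the photon is massless.

The value of $F$ at the corner $(4,2,-2)$ does not depend on $k$. By (\ref{err}), the solution tends to this corner when $N\to\infty$. In this limit $(\lambda_1,\lambda_3,\lambda_4)=(\frac43,\frac23,-\frac23)y^2$, which is the potential of \cite{TM08} expressed in terms of $y$.

\section{The infrared limit}

We keep (\ref{bk}), but start from arbitrary non zero gauge couplings, an arbitrary positive definite $G$, and arbitrary invertible Yukawa matrices for the charged fermions. We follow the 1-loop flow as $t\to-\infty$.

Put $u=-2kt$ and $\tau=\ln u$. By (\ref{rgg}), the quantities $ug^2$, $ug_3^2$ and $uG$ tend to $1$, $\frac13$ and $\mathbf 1$, with errors $O(e^{-\tau})$. For each non zero Yukawa matrix, define
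\begin{equation}
P_\pm=u\,\Gamma_\pm\Gamma_\pm^\dagger,\qquad p_\pm=3(\tfrac12\pm x),\qquad\Delta_\pm=P_\pm-p_\pm\mathbf 1 ,
\end{equation}
and set $\Delta=0$ for the absent neutrino couplings. We have seen that $B_\pm=kg^2$ on the ray. Equation (\ref{rgy}) therefore becomes
\begin{equation}\label{flowP}
\frac{dP_\pm}{d\tau}=-\frac1{2k}\{E_\pm+\epsilon_\pm,P_\pm\},\qquad
E_\pm=\tfrac32\Delta_\pm+\tfrac12\Delta_\mp+\sum d\;\Tr\Delta_\pm ,
\end{equation}
where the $\epsilon_\pm$ are numbers of order $e^{-\tau}$ which depend only on the gauge couplings.

Consider the following matrix version of Volterra's Lyapunov function, summed over the species and the signs:
\begin{equation}
L=\sum d\,\left(\Tr P_\pm-p_\pm\ln\det P_\pm\right).
\end{equation}
It is bounded below, and its sublevel sets are compact in the space of positive definite matrices. Let $\|\Delta\|^2=\sum d\,\Tr\Delta_\pm^2$. Since $2|\Tr\Delta_+\Delta_-|\le\Tr\Delta_+^2+\Tr\Delta_-^2$, and since the last term of $E_\pm$ contributes 2 squares, we have
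\begin{equation}\label{pos}
\sum d\;\Tr\Delta_\pm E_\pm\ge\|\Delta\|^2 .
\end{equation}
Consequently
\begin{equation}
\frac{dL}{d\tau}=-\frac1k\sum d\;\Tr\Delta_\pm(E_\pm+\epsilon_\pm)\le-\frac{\|\Delta\|^2}{2k}+O(e^{-2\tau}).
\end{equation}
The trajectory stays in a compact set, so it exists for all $\tau$, and $\|\Delta\|^2$ is integrable. Its derivative is bounded, so $\Delta\to0$. The closure condition (\ref{min}), with $y^2=3g^2$, is thus reached from every initial condition.

We now include the quartic couplings and any finite number of loops. Take as variables $\alpha=g^2$ and the ratios to $\alpha$ of $g_3^2$, $G$, $\Gamma_\pm\Gamma_\pm^\dagger$ and $\lambda_i$. The flow closes on these variables because it is covariant under family rotations of the singlets. Use $-\ln\alpha$ as the time. The higher loops contribute terms $O(\alpha)$, so the ratios (\ref{ray}) together with $\alpha=0$ define a fixed point.

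The linearized flow is block triangular. The eigenvalue is $-1$ for $\alpha$ and for the gauge ratios. The Yukawa block is $-W/k$, where
\begin{equation}\label{W}
(W\Delta)_\pm=p_\pm E_\pm .
\end{equation}
The operator $W$ is self-adjoint for the scalar product $\sum d\,\Tr(\Delta_\pm\Delta'_\pm)/p_\pm$, and it is positive by (\ref{pos}). The quartic block is $-(M+2k\mathbf 1)/2k$, together with the eigenvalue $-(24\rho+2k)/2k$ along $\lambda_1-\lambda_2$. All eigenvalues have negative real parts, so the fixed point attracts a neighborhood at every loop order.

\section{The higher orders}

Convergence in the infrared does not yet give a theory with a single coupling. For this we must solve the reduction equations \cite{Z85} in power series. We take $N=9$, with 6 families and 3 conjugate families, so that $k=51$.

We restrict each $\Gamma_\pm$ to a multiple of the identity, a form protected by the family symmetries. Let $z$ denote the remaining couplings: $\alpha=g^2$, $g_3^2$, the 3 entries of $G$, the 6 squared Yukawa couplings and the 4 quartic couplings. In a mass independent scheme, $\dot z=\beta(z)$, where the $\ell$-loop term is a homogeneous polynomial of degree $\ell+1$. We look for a formal series such that
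\begin{equation}\label{red}
z(\alpha)=\alpha z_1+\alpha^2z_2+\dots,\qquad\beta(z(\alpha))=\beta_\alpha(z(\alpha))\,\frac{dz}{d\alpha}.
\end{equation}
Here $z_1$ is the ray (\ref{ray}), and for $n\ge2$ the vector $z_n$ has no component along $\alpha$.

The order $\alpha^2$ was solved in sections 6 and 7. The order $\alpha^{n+1}$ reads
\begin{equation}\label{rec}
(J-2kn)\,z_n=\text{a polynomial in }z_1,\dots,z_{n-1},
\end{equation}
where $J$ is the Jacobian of the 1-loop term at $z_1$, with the $\alpha$ row and column removed. It is block triangular, and we examine its 3 blocks for $n\ge2$.

The Yukawa block is $2k+2W$. We split $W$ into 2 self-adjoint parts. The first comes from $\frac32\Delta_\pm+\frac12\Delta_\mp$. It equals $\frac92$ on each lepton species and $\left(\begin{smallmatrix}3&1\\1/2&3/2\end{smallmatrix}\right)$ on each quark species, so its spectrum lies in $(0,\frac92]$. The second comes from the traces. It has rank 2, and its non zero eigenvalue is $6N=54$. By Weyl's inequalities, the spectrum of $W$ lies in $(0,4.5]\cup(54,58.5]$. It contains no multiple of 51, so this block of $J-2kn$ is invertible.

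The quartic block has eigenvalues $4k+m$, where $m$ is $24\rho$ or an eigenvalue of $M$. By (\ref{num}), to within $0.1$, the column Gershgorin discs of $M$ have centers $73.2$, $49.3$, $10.2$ and radii $19.1$, $20.0$, $5.8$. Hence $0<\mathrm{Re}\,m<102=2k$, and this block of $J-2kn$ is also invertible.

The gauge block is $4k$ times the identity. It causes no difficulty for $n\ge3$, but at $n=2$ the gauge components of the left side of (\ref{rec}) vanish. Their right side must then vanish too. At 2 loops, each $b$ in (\ref{rgg}) is replaced by $b+b'/16\pi^2$, where $b'$ is linear in $z$. The required condition, evaluated on the ray at $g=1$, is
\begin{equation}\label{res}
b'_{YY}=b'_{XX}=b'_2=\tfrac13b'_3,\qquad b'_{YX}=0 .
\end{equation}
This is the only obstruction at any order. We now choose spectators which satisfy both (\ref{bk}) and (\ref{res}).

For a gauge factor with adjoint Casimir $A_i$, the 2-loop coefficient is \cite{MV83,LWX03}
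\begin{equation}\label{b2}
b'_i=-\tfrac{34}3A_i^2g_i^2+\sum_{\rm Weyl}T_i\left(\tfrac{10}3A_ig_i^2+2c-\eta\right)+\sum_{\rm scalars}T_i\left(\tfrac23A_ig_i^2+4c\right).
\end{equation}
The scalars are counted as complex fields. The Yukawa term is $\eta=|\Gamma_+|^2+|\Gamma_-|^2$ on a doublet and $\eta=2|\Gamma_\pm|^2$ on a singlet. The abelian matrix $b'_{AB}$ follows by setting $A_i=0$ and replacing $T_i$ by $q_Aq_B$ on each state \cite{LX03,FMS13}.

On the ray, $c=Y^2+X^2+C_2+\frac13C_3$. The scalars have $c=1$. In a quartet, $2c-\eta$ equals $-\frac12$ on the doublet and $-\frac32\mp4x$ on $\psi_\pm$. With sums over the Dirac spectators, we obtain
\begin{equation}\label{b2s}
\begin{gathered}
b'_{YY}=4-7N+4\sum Y^2c,\qquad b'_{YX}=-\tfrac83N+4\sum YXc,\qquad b'_{XX}=-\tfrac43N+4\sum X^2c,\\
b'_2=-40+\tfrac{37}3N+\sum T_2\left(\tfrac{40}3+4c\right),\qquad
b'_3=-34+\tfrac{14}3N+\sum T_3\left(\tfrac{20}3+4c\right).
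\end{gathered}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{cccc|rrr}
copies&$SU(3)SU(2)$&$(2Y,2X)$&$4c$&$4\sum Y^2$&$4\sum YX$&$4\sum X^2$\\\hline
1&$(1,1)$&$(6,4)$&52&36&24&16\\
1&$(1,1)$&$(4,-5)$&41&16&$-20$&25\\
1&$(1,1)$&$(3,-4)$&25&9&$-12$&16\\
18&$(1,1)$&$(1,-1)$&2&18&$-18$&18\\
2&$(1,1)$&$(1,1)$&2&2&2&2\\
2&$(1,1)$&$(2,0)$&4&8&0&0\\
3&$(1,1)$&$(1,0)$&1&3&0&0\\
1&$(1,1)$&$(0,4)$&16&0&0&16\\
1&$(1,1)$&$(0,2)$&4&0&0&4\\
18&$(1,1)$&$(0,1)$&1&0&0&18\\
5&$(1,2)$&$(0,1)$&4&0&0&10\\
8&$(1,2)$&$(0,1/2)$&$13/4$&0&0&4\\
52&$(1,2)$&$(0,0)$&3&0&0&0\\
1&$(1,3)$&$(0,0)$&8&0&0&0\\
2&$(8,1)$&$(0,0)$&4&0&0&0\\
4&$(27,1)$&$(0,0)$&$32/3$&0&0&0\\\hline
\multicolumn{4}{r|}{total}&92&$-24$&129\\
\multicolumn{4}{r|}{total weighted by $4c$}&2828&96&2640
\end{tabular}
\caption{The Dirac spectators of the $N=9$ model.}
\end{table}

Take the spectators of table 1. The weak triplet has $T_2=2$, the octet has $T_3=3$, and the $27$ has $T_3=27$ and $C_3=8$. The non abelian sums are therefore
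\begin{equation}
\sum T_2=\tfrac{69}2,\qquad\sum4cT_2=117,\qquad\sum T_3=114,\qquad\sum4cT_3=1176 .
\end{equation}
Substituting in (\ref{b1}) and (\ref{b2s}), we find
\begin{equation}
\begin{array}{c|l|l}
&\qquad b&\qquad b'\\\hline
YY&\frac{61}3+\frac{92}3=51&-59+707=648\\
YX&8-8=0&-24+24=0\\
XX&8+43=51&-12+660=648\\
SU(2)&5+46=51&71+460+117=648\\
SU(3)&1+152=3\cdot51&8+760+1176=3\cdot648
\end{array}
\end{equation}
Both (\ref{bk}) and (\ref{res}) hold. The gauge components of $z_2$ are arbitrary and we set them to zero. The recursion (\ref{rec}) then determines all the other coefficients, whatever the higher loop terms may be.

Finally, following \cite{OSZ85,O99}, we perform a finite renormalization. We replace $G$ by $G-G(\alpha)+\alpha\mathbf 1$. We multiply each other coupling $z^j$ by $\alpha z_1^j/z^j(\alpha)=1+O(\alpha)$, which is possible since $z_1^j\ne0$. This change of variables is invertible and tangent to the identity, and it maps the invariant curve (\ref{red}) onto the ray. In the new scheme, (\ref{min}) and (\ref{ray}) hold to all orders, and $g$ is the only independent dimensionless coupling.

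\section{The masses of the Higgs fields and of the fermions}

Gauge invariant mass terms do not enter the flow of the dimensionless couplings in a mass independent scheme. We may therefore add scalar masses, Dirac masses for the spectators and the vector-like families, and a Stueckelberg mass for the abelian vector coupled to $X$.

Let the neutral components of $H$ and $K$ have non zero expectation values $v_H/\sqrt2$ and $v_K/\sqrt2$, with $v^2=v_H^2+v_K^2$ and $M_W=gv/2$. Choose phases so that $m_{12}^2$ is real. Expanding the potential, we obtain the usual expressions \cite{B12} $M_A^2=m_{12}^2v^2/(v_Hv_K)$ and $M_{H^\pm}^2=M_A^2-\frac12\lambda_4v^2$. The trace of the CP-even mass matrix is $M_A^2+\lambda_1v_H^2+\lambda_2v_K^2$. On the ray, at leading order,
\begin{equation}\label{mass}
M^2_{H^0_1}+M^2_{H^0_2}-M_A^2=4\rho\,M_W^2,\qquad M^2_{H^\pm}-M_A^2=-2\rho_4\,M_W^2 .
\end{equation}
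The 2 coefficients are approximately $9.35$ and $3.53$ for $N=3$, and $12.19$ and $3.66$ for $N=9$. Unlike (\ref{old}), these relations between running masses are compatible with the boson loops.

We turn to the fermions of the $N=9$ model. For each doublet or singlet type, a $3\times6$ mass matrix of rank 3 pairs the conjugate families with the families. Its kernel describes the 3 light states, and it can be any 3 dimensional subspace of $\mathbb C^6$. Let $V_L$ and $V_\pm$ be isometries from $\mathbb C^3$ onto these kernels. At tree level, and to leading order in the ratio of $v$ to the heavy masses, the light Yukawa matrices are $y\sqrt{\frac12\pm x}\;V_L^\dagger V_\pm$.

Given any $3\times3$ matrices $D_\pm$ of operator norm at most 1, use the standard dilation
\begin{equation}
V_L=\begin{pmatrix}\mathbf 1\\0\end{pmatrix},\qquad
V_\pm=\begin{pmatrix}D_\pm\\(\mathbf 1-D_\pm^\dagger D_\pm)^{1/2}\end{pmatrix}.
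\end{equation}
Then $V_L^\dagger V_\pm=D_\pm$. We thus obtain any quark mixing matrix, and any masses of the up type quarks, down type quarks and charged leptons subject to
\begin{equation}
m_U\le2M_W\,\frac{v_K}v,\qquad m_D\le\sqrt2\,M_W\,\frac{v_H}v,\qquad m_E\le\sqrt6\,M_W\,\frac{v_H}v .
\end{equation}
Generating flavor by mixing with heavy fermions is an old idea \cite{FN79}. Here it leaves the dimensionless couplings exactly minimal, and it does not require the indecomposable representations used in \cite{HS94}.

\section{Discussion}

The question raised in \cite{TM08,TM20} has a two part answer. With the original bosons, the minimal couplings cannot be maintained, even at 1 loop and with arbitrary spectators. With one more abelian vector and suitable vector-like matter, they can be maintained to all orders, in an ordinary anomaly free gauge theory with a Hermitian Lagrangian. The mechanism is visible in (\ref{key}). The anomaly condition equalizes the fermion loops of $H$ and $K$, as found in \cite{TM08}. The abelian loop compensates the scalar loops, and the gluon loop compensates the super-Casimir of the quarks.

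The all order statement concerns the renormalized couplings as formal power series. The existence of the series (\ref{red}) and its leading term do not depend on the scheme. Physical quantities receive finite corrections, calculable in terms of $g$ and the masses, and we do not claim that $SU(2/1)$ is a symmetry of the $S$-matrix. The obstruction of section 5 does not cover additional scalars, or the tensor fields of \cite{TMJ21}.

Our model is an existence proof and has not been shown to be realistic. The list of spectators is long, some of them have unusual electric charges, and we have not tried to minimize it. The neutrinos remain massless. The theory is infrared free, so it must be used below its Landau pole. On the ray, $\sin^2\theta=\frac12$ and $g_3<g$, which differ from the values measured at the weak scale. The relations (\ref{ray}) can therefore hold only above the heavy thresholds. A comparison with experiment, in particular with the 125 GeV scalar, would require the matching and running below these thresholds, which we have not carried out.

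\end{document}
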